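\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Volr}{\Vol_R}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}

\begin{document}
\title[Rigidity of the renormalized volume]{Rigidity of the renormalized volume of hyperbolic $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a geometrically finite hyperbolic $3$-manifold of infinite volume without rank-$1$ cusps. We attach a renormalized volume to every representation $\pi_1(X)\to\PGL_n(\bC)$ which restricts to the holonomy of an oper on the conformal boundary. This number is shown to be at most $\binom{n+1}{3}\Volr(X)$, with equality only for the geometric representation. We deduce the strict Gromov--Thurston degree inequality for the renormalized volume, and its strict decrease under Dehn filling. For $n=2$, a small loss of volume controls the change of the projective structure at infinity.
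\end{abstract}
\maketitle

\section{Introduction}

The renormalized volume of an infinite-volume hyperbolic $3$-manifold is usually studied as a function of the conformal boundary \cite{KS}. Moroianu \cite{Mor} showed that its Hessian is positive definite at the metric $g_{\mathrm{geod}}$ whose convex core has totally geodesic boundary. Bridgeman, Brock and Bromberg \cite{BBB} then determined its infimum whenever the boundary is incompressible; in the acylindrical case it is attained at $g_{\mathrm{geod}}$. All the competitors in these results are discrete and faithful representations.

In finite volume, the basic extremal property of the volume is of another kind. By the theorem of Gromov, Thurston and Goldman \cite[Chapter 6]{Th}, extended to manifolds with cusps in \cite{FK}, the geometric representation has strictly larger volume than every other representation in $\PSL_2(\bC)$. Bucher, Burger and Iozzi \cite{BBI} proved the same in $\PGL_n(\bC)$. This principle contains Mostow rigidity and the strict inequality for the degree of a map. Here we prove it for the renormalized volume.

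Throughout, $X=\Gamma\backslash\bH^3$ is oriented, non-elementary, geometrically finite, of infinite volume and without rank-$1$ cusps. Its conformal boundary $\Sigma=\Gamma\backslash\Omega$ is a compact Riemann surface, possibly disconnected and possibly compressible. Fix $n\geq2$ and set
\begin{align*}
G_0=\PSL_2(\bC),&&G=\PGL_n(\bC),&&\kappa=\tbinom{n+1}{3}.
\end{align*}
An \emph{oper representation} of $X$ is a pair $(\rho,f)$, where $\rho:\Gamma\to G$ is a homomorphism and $f:\Omega\to\bC\bP^{n-1}$ is a $\rho$-equivariant holomorphic map whose Wronskian vanishes nowhere. In other words, it is an oper on $\Sigma$ together with an extension of its flat bundle over $X$. The pair is \emph{geometric} if, up to the action of $G$, the map $f$ is the Veronese embedding and $\rho$ is the restriction of the irreducible representation $\iota:G_0\to G$.

For $n=2$, an oper is a complex projective structure. Oper representations are then the solutions of the classical monodromy problems. One looks for a projective structure on $\Sigma$ with trivial holonomy along the meridians of a handlebody, or for projective structures on two surfaces with a common holonomy \cite{Ba}. The Schottky, respectively quasi-fuchsian, uniformization is one solution. There are others: for fuchsian $X$, grafting already gives infinitely many \cite{Ta}. We never assume that $\rho$ is discrete, faithful, or close to the geometric representation.

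In Section \ref{srv} we define a number $\Volr(\rho,f)$ from $(\rho,f)$, the topology of $X$ and the complex structure of $\Sigma$. The hyperbolic metric of $X$ does not enter the definition.

\begin{theorem}\label{main}
Every oper representation of $X$ satisfies
\[\Volr(\rho,f)\leq\tbinom{n+1}{3}\Volr(X),\]
with equality if and only if it is geometric.
\end{theorem}

Thus the Schottky and the quasi-fuchsian uniformizations are the unique solutions of maximal volume of their monodromy problems, in every rank.

The theorem comes from an exact formula for the difference of the two sides. Let $\varphi$ be the curve of osculating flags of $f$, let $B$ be the Borel cocycle on quadruples of flags, and let $z_0,\dots,z_3$ be the vertices of a positively oriented regular ideal tetrahedron, of volume $v_3$. We prove that
\begin{equation}\label{deficit}
\kappa\Volr(X)-\Volr(\rho,f)=\frac1{v_3}\int_{\Gamma\backslash G_0}\Big(\kappa v_3-B\big(\varphi(gz_0),\dots,\varphi(gz_3)\big)\Big)\,dg,
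\end{equation}
where the Haar measure $dg$ projects to the volume of $\bH^3$. The integrand is non-negative by \cite{BBI}.

Averaging over regular tetrahedra is Thurston's smearing construction. Soma \cite{So} used it in infinite volume to obtain rigidity from volume comparisons which hold up to bounded errors. For the renormalized volume a bounded error is not acceptable, since it has the size of the quantity being estimated. Our main task is therefore to prove that the boundary term tends to $0$. Nearby tetrahedra contribute a term which is linear in the Schwarzian and cancels by rotational symmetry. Distant tetrahedra are handled by the transversality of osculating flags.

We give two consequences in rank one.

\begin{theorem}\label{degree}
Let $X,X'$ be manifolds as above, with conformal boundaries $\Sigma,\Sigma'$.
\begin{enumerate}
\item Suppose that $X,X'$ have no cusps, and let $\Phi:X\cup\Sigma\to X'\cup\Sigma'$ be a map of degree $d$ which restricts to an unbranched holomorphic covering $\Sigma\to\Sigma'$. Then
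\[\Volr(X)\geq d\,\Volr(X').\]
Equality holds if and only if $\Phi$ is homotopic, relative to $\Sigma$, to a locally isometric covering.
\item If $X'$ is obtained from $X$ by Dehn filling at least one cusp, and the inclusion is conformal on $\Sigma$, then $\Volr(X')<\Volr(X)$.
\end{enumerate}
\end{theorem}

For $n=2$, the Schwarzian derivative $Sf$ is a quadratic differential on $\Sigma$. It is the difference between the projective structure defined by $f$ and that of $X$. Norms on $\Sigma$ refer to the Poincar\'e metric.

\begin{theorem}\label{stab}
For every $\varepsilon>0$ there exist $c,C>0$, depending on nothing else, with the following property. If $n=2$, the injectivity radius of $\Sigma$ is at least $\varepsilon$, and $\delta:=\Volr(X)-\Volr(\rho,f)\leq c$, then
\[\|Sf\|_{L^\infty(\Sigma)}^2+\|Sf\|^2_{L^2(\Sigma)}\leq C\delta.\]
\end{theorem}

In particular, Theorem \ref{stab} applies to the maps in Theorem \ref{degree}. For the drilling of short geodesics, Bridgeman and Bromberg \cite{BB} bounded the $L^2$ change of the projective structure in terms of the length, using cone deformations. Here no deformation joins the two structures. A comparison in the opposite direction, where the metric varies under a lower bound on scalar curvature, can be found in \cite{McC}.

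\section{Funnels and Epstein maps}\label{sfun}

We use the upper half-space model, with base point $o=(0,1)$. Let $\cF$ be the manifold of complete flags in $\bC^n$, and $Y=G/\mathrm{PU}(n)$. The Veronese curve is parametrized by
\[u_0(z)=\Big(\tbinom{n-1}{k}^{1/2}z^k\Big)_{0\leq k\leq n-1}.\]
We normalize $\iota$ so that this curve is equivariant. Then $\iota(\mathrm{PSU}(2))\subset\mathrm{PU}(n)$, and we also write $\iota$ for the induced map $\bH^3\to Y$. Let $\varphi_0:\bC\bP^1\to\cF$ be the osculating flag of the Veronese curve.

A holomorphic germ at $0$ with values in $\bC\bP^{n-1}$ and non-zero Wronskian has a lift $u$ to $\bC^n$ with constant Wronskian, unique up to a constant factor. Its \emph{osculating element} is the class in $G$ of the matrix $A$ such that $u(z)=Au_0(z)+O(z^n)$.

Let $(\rho,f)$ be an oper representation and $p\in\Omega$. Choose a holomorphic covering $s$ of the component of $p$ by the unit disk, with $s(0)=p$. Let $A$ be the osculating element of $f\circ s$, and define
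\[E_r(p):=A\cdot\iota(0,e^{-r})\in Y.\]
Rotating the disk does not change this point, so $E_r$ is a smooth $\rho$-equivariant map. For $n=2$ it is the Epstein map \cite{Ep} of $f$ for $e^{2r}$ times the Poincar\'e metric. Epstein surfaces for general opers are studied in \cite{Le}.

Let $e_r:\Omega\to\bH^3$ denote this map for $n=2$ and $f=\mathrm{id}$. For large $r_0$, the map $(p,r)\mapsto e_r(p)$ identifies $\Sigma\times[r_0,\infty)$ with the funnels of $X$, and the curves $r\mapsto e_r(p)$ are geodesics normal to the level surfaces \cite{KS}. Let $K_r\subset X$ be the finite-volume part bounded by the level $r$. The area element of $\partial K_r$ is $O(e^{2r})$ times that of $\Sigma$, and
\begin{align}\label{vr}
\Volr(X)=\lim_{r\to\infty}\big(\Vol(K_r)-c(r)\big),&&c(r):=\mathrm{Area}(\Sigma)\int_0^r\cosh^2t\,dt.
\end{align}
This is the normalization of \cite{Mor}, in which $\Volr$ equals the volume of the convex core when the latter has totally geodesic boundary. On the preimage of the funnels in $\bH^3$ we define an equivariant map $F$ to $Y$ by
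\[F(e_r(p)):=E_r(p).\]

\section{The Borel cocycle and families of measures}

We use the following results of \cite{BBI}, which build on Goncharov's work \cite{Go}. There is a Borel measurable, $G$-invariant, alternating function $B:\cF^4\to\mathbb R$, satisfying the cocycle identity everywhere, such that:
\begin{itemize}
\item[(B1)] $B(\varphi_0(w_0),\dots,\varphi_0(w_3))$ is $\kappa$ times the signed volume of the ideal tetrahedron $(w_0,\dots,w_3)$.
\item[(B2)] $|B|\leq\kappa v_3$. Equality holds only on $G$-translates of images under $\varphi_0$ of regular ideal tetrahedra.
\item[(B3)] For flags in general position, $B(\xi_0,\dots,\xi_3)$ is the sum, over $a_0+\dots+a_3=n-2$, of the volumes of the ideal tetrahedra defined by the four lines which the $\xi_i^{a_i+1}$ induce in the plane $\bC^n/(\xi_0^{a_0}+\dots+\xi_3^{a_3})$.
\end{itemize}
Here $\xi^a$ is the $a$-dimensional subspace of $\xi$. Veronese flags at distinct points are in general position, so by (B3) the function $B$ is smooth near such quadruples.

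By integration, $B$ extends to a bounded $4$-linear form on the Banach space of signed measures on $\cF$. We identify a flag with its Dirac mass. For measures $a_1,a_2,a_3$ of total mass $0$, put
\[b(a_1,a_2,a_3):=B(\nu,a_1,a_2,a_3),\]
where $\nu$ is a probability measure. By the cocycle identity, the choice of $\nu$ is irrelevant.

A \emph{family} on a manifold is a smooth map $m$ to this Banach space, with values in the probability measures. It defines a $3$-form
\[\omega(m):=b(dm,dm,dm).\]
This is the pull-back of a form with constant coefficients on an affine space. Hence for two families $m,m'$, with $m_\tau=(1-\tau)m+\tau m'$, we have
\begin{align}\label{trans}
\omega(m')-\omega(m)=d\eta(m,m'),&&\eta(m,m'):=3\int_0^1B(m,m',dm_\tau,dm_\tau)\,d\tau.
\end{align}
We have used that $b(m'-m,\cdot,\cdot)=B(m,m',\cdot,\cdot)$.

For $x\in Y$ let $\mu_x$ be the probability measure on $\cF$ invariant under the stabilizer of $x$. These measures have smooth densities and form a $G$-equivariant family $\mu$. So $\omega_Y:=\omega(\mu)$ is an invariant $3$-form on $Y$. We shall see in Lemma \ref{model} that $\iota^*\omega_Y=\kappa\,\vol$. In particular, for $n=2$ it is the volume form of $\bH^3$.

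\begin{lemma}\label{smooth}
Let $\lambda_1,\lambda_2,\lambda_3$ be smooth densities on $\cF$, depending smoothly on a parameter. The functions
\begin{align*}
B(\xi_0,\lambda_1,\lambda_2,\lambda_3),&&B(\xi_0,\xi_1,\lambda_1,\lambda_2),&&B(\xi_0,\xi_1,\xi_2,\lambda_1)
\end{align*}
are smooth in the parameter and in the flags, when the $\xi_i$ are close to Veronese flags at distinct points.
\end{lemma}
\begin{proof}
The group $G$ is transitive on flags and on transverse pairs of flags. In the first two cases, we move the flags to fixed ones by an element of $G$ which depends smoothly on them. The translated densities depend smoothly on all the variables, and $B$ is bounded and multilinear.

For the third function, choose a smooth probability density $\lambda_0$ supported near a fourth Veronese flag. The cocycle identity gives
\[B(\xi_0,\xi_1,\xi_2,\lambda_1)=\lambda_1(\cF)\,B(\xi_0,\xi_1,\xi_2,\lambda_0)+\sum_{i<j}\pm B(\xi_i,\xi_j,\lambda_0,\lambda_1).\]
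The first term is smooth by (B3), and the others by the second case.
\end{proof}

\section{Renormalized volumes of representations}\label{srv}

Identify $K_r$ with $X\cup\Sigma$ by means of the funnel. Choose a $\rho$-equivariant family $m$ on its universal cover which equals $\mu\circ E_r$ on the boundary and is constant on a horoball at each cusp. Such a family exists by a partition of unity argument, because the image of a cusp group $\bZ^2$ preserves a probability measure on $\cF$. Set
\[\Vol_r(\rho,f):=\int_{K_r}\omega(m).\]
For two choices $m,m'$, the form $\eta(m,m')$ vanishes on the boundary and far out in the cusps. So the integral does not depend on $m$. When there are no cusps, it is simply the integral of the pull-back of $\omega_Y$ by any equivariant extension of $E_r$. We define
\begin{equation}\label{defvr}
\Volr(\rho,f):=\lim_{r\to\infty}\big(\Vol_r(\rho,f)-\kappa\,c(r)\big).
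\end{equation}
The existence of the limit is proved in Proposition \ref{flux}.

\begin{remark}\label{cusp}
We may also use a family $m$ whose derivative, far out in each cusp, is either bounded or of rank at most $1$. Indeed, if $m'$ is constant there, then $\eta(m,m')=b(m'-m,dm,dm)$ is bounded, respectively zero, while the areas of the cusp tori tend to $0$.
\end{remark}

From now on we fix an equivariant family $m$ on $\bH^3$ which equals $\mu\circ F$ over the funnels and is constant on a horoball at each cusp. It computes $\Vol_r(\rho,f)$ for all large $r$.

\section{Smearing}\label{ssm}

\subsection{A partition of unity}
Let $\cT$ be the tessellation of $\bH^3$ by regular ideal tetrahedra with vertex set $V=\mathbb Q(\sqrt{-3})\cup\{\infty\}$. Its group $\Lambda$ of orientation-preserving symmetries is $\PGL_2$ of the Eisenstein integers. It is a lattice in $G_0$, transitive on vertices and on tetrahedra.

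\begin{lemma}\label{pou}
There is a smooth $\Lambda$-equivariant partition of unity $(p_v)_{v\in V}$ on $\bH^3$, with uniformly bounded derivatives, having the following properties. Call $v$ \emph{active} at $x$ if $p_v(x)>0$.
\begin{enumerate}
\item On a closed tetrahedron of $\cT$, only its own vertices are active.
\item The visual angle between two vertices active at the same point is bounded below.
\item Let $p_0,\dots,p_3$ be the functions of the positively ordered vertices of a tetrahedron $\Delta$. The form $w_\Delta:=6\,dp_1\wedge dp_2\wedge dp_3$ on $\Delta$, extended by $0$, is non-negative and has integral $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $v=a/c$ in lowest terms, let $h_v(z,y)=(|cz-a|^2+|c|^2y^2)/y$. This is the exponential of a Busemann function. If $v'=a'/c'$ and $\theta$ is the visual angle between $v$ and $v'$, then
\begin{equation}\label{hh}
h_vh_{v'}\sin^2(\theta/2)=|ac'-a'c|^2.
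\end{equation}
For $v\neq v'$, the right-hand side is $1$ if $vv'$ is an edge of $\cT$, and at least $3$ otherwise. Moreover $\min_vh_v\leq\sqrt{3/2}$. To see this, move the minimizing vertex to $\infty$. Some Eisenstein integer $a$ has $|z-a|^2\leq1/3$, and $h_\infty\leq h_a$ gives $y^2\geq2/3$.

Choose a smooth function $\chi$ with $\chi'<0$ on $(0,3/2)$ and $\chi=0$ on $[3/2,\infty)$. Set $p_v=\chi(h_v)/\sum_{v'}\chi(h_{v'})$. By \eqref{hh}, two vertices active at the same point are adjacent, and (2) holds. Far out in the cusp of $\Lambda$ only one vertex is active, so the derivatives are bounded.

Suppose that $v$ is active at $x\in\Delta$ and is not a vertex of $\Delta$. Then $v$ lies strictly beyond the plane $P$ of some face of $\Delta$. Its mirror image $v'$ in $P$ satisfies $h_{v'}(x)\leq h_v(x)$, so it is active too. The edge $vv'$ then crosses $P$ transversally. This is impossible, because $P$ is a union of faces of $\cT$. This proves (1).

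By (1), the map $(p_0,\dots,p_3)$ from $\Delta$ to the standard simplex respects faces. It has degree $1$, so $\int w_\Delta=1$. The form $w_\Delta$ vanishes where some $p_i$ does. Elsewhere we are in the interior of $\Delta$, and
\[w_\Delta=6\,p_0p_1p_2p_3\det(U_1-U_0,U_2-U_0,U_3-U_0)\,\vol,\]
where $U_i=\nabla\log\chi(h_i)$ points towards the $i$-th vertex. The determinant is therefore positive.
\end{proof}

\subsection{The averaged forms}
The limit set of $\Gamma$ has measure zero \cite{Ah}. Hence $gV\subset\Omega$ for almost every $g\in G_0$. For such $g$ define the family
\[m^g(x):=\sum_{v\in V}p_v(g^{-1}x)\,\delta_{\varphi(gv)}.\]
It depends only on the coset $g\Lambda$. Averaging with respect to the invariant probability measure on $G_0/\Lambda$, we set
\begin{align*}
\Theta:=\int_{G_0/\Lambda}\omega(m^g),&&\bar\eta:=\int_{G_0/\Lambda}\eta(m,m^g).
\end{align*}
The derivatives of $m^g$ are bounded independently of $g$, so these forms are smooth. They are $\Gamma$-invariant, because $m^{\gamma g}(\gamma x)=\rho(\gamma)m^g(x)$. By \eqref{trans},
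\begin{equation}\label{exact}
\Theta-\omega(m)=d\bar\eta.
\end{equation}
Put $D(g):=\kappa v_3-B(\varphi(gz_0),\dots,\varphi(gz_3))$. By (B2), $D\geq0$.

\begin{lemma}\label{unfold}
The form $\kappa\,\vol-\Theta$ is non-negative, and
\[\int_X(\kappa\,\vol-\Theta)=\frac1{v_3}\int_{\Gamma\backslash G_0}D(g)\,dg.\]
\end{lemma}
\begin{proof}
Let $\Delta$ be a tetrahedron of $\cT$, with vertices $z_0,\dots,z_3$. On $g\Delta$ we have
\[\omega(m^g)=B(\varphi(gz_0),\dots,\varphi(gz_3))\,g_*w_\Delta.\]
The stabilizer of $\Delta$ in $\Lambda$ has order $12$, and $\Lambda$ has covolume $v_3/12$. Summing over the tetrahedra and unfolding gives
\[\Theta=\frac1{v_3}\int_{G_0}B(\varphi(gz_0),\dots,\varphi(gz_3))\,g_*w_\Delta\,dg.\]
Also $\int_{G_0}g_*w_\Delta\,dg=\vol$, since $w_\Delta$ has integral $1$. Hence
\[\kappa\,\vol-\Theta=\frac1{v_3}\int_{G_0}D(g)\,g_*w_\Delta\,dg\geq0.\]
Integrating over $X$ gives the formula.
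\end{proof}

The same construction applies to the \emph{model}, in which $\varphi=\varphi_0$ and $m=\mu\circ\iota$ on all of $\bH^3$.

\begin{lemma}\label{model}
In the model, $\bar\eta=0$. Moreover, $\iota^*\omega_Y=\kappa\,\vol$.
\end{lemma}
\begin{proof}
The data are $G_0$-equivariant, so $\bar\eta$ is an invariant $2$-form on $\bH^3$, and must vanish. By (B1) we have $D=0$, so $\Theta=\kappa\,\vol$. Now apply \eqref{exact}.
\end{proof}

\section{The boundary term}\label{sbt}

\begin{prop}\label{flux}
On the funnels, $F^*\omega_Y-\kappa\,\vol=O(e^{-3r})$. In particular, the limit \eqref{defvr} exists and is finite. Moreover,
\[\lim_{r\to\infty}\int_{\partial K_r}\bar\eta=0.\]
\end{prop}

We work at the point $e_r(p)$, where $p$ lies in a fixed compact subset of $\Omega$ projecting onto $\Sigma$. All $O$-estimates are uniform in $p$. Put $y=e^{-r}$.

After acting by an element of $G_0$, we may assume that the covering map of Section \ref{sfun} satisfies $s(z)=z+O(z^3)$. Then $p=0$ and $e_r(p)=(0,y)$, and the level surface is horizontal at that point. After acting by an element of $G$, we may assume that $f$ has a lift $u$, of constant Wronskian in the coordinate $z$, with $u=u_0+O(z^n)$. Both normalizing elements stay in compact sets.

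For a small \emph{complex} number $t\neq0$, let $d_t\in G_0$ be the dilation $z\mapsto tz$, and let $D_t=\mathrm{diag}(1,t,\dots,t^{n-1})$ represent $\iota(d_t)$. Define the rescaled data
\begin{align*}
u_t=D_t^{-1}u\,d_t,&&s_t=d_t^{-1}s\,d_t,&&\varphi_t=D_t^{-1}\varphi\,d_t,&&F_t=D_t^{-1}F\,d_t.
\end{align*}
The curve $u$ solves an equation $u^{(n)}+q_2u^{(n-2)}+\dots+q_nu=0$. There is no term of order $n-1$, because the Wronskian is constant. So $u_t$ solves the equation with coefficients $t^kq_k(tz)$, with the same initial conditions as $u_0$. Therefore
\begin{align}\label{expa}
u_t=u_0+t^2\dot u+O(t^3),&&s_t=\mathrm{id}+t^2\dot s+O(t^3),
\end{align}
uniformly on compact subsets of $\bC$, for certain holomorphic functions $\dot u,\dot s$. The point of what follows is that the terms in $t^2$ change sign when $t=y$ is replaced by $t=iy$.

Let $j_t$ be the $1$-jet of $F_t$ at $o$, and $j_0$ that of $\iota$, both read in a fixed chart.

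\begin{lemma}\label{jets}
We have $j_t-j_0=O(|t|^2)$ and $j_y+j_{iy}-2j_0=O(y^3)$.
\end{lemma}
\begin{proof}
Put $k=|t|^2$ and $\sigma_\zeta(z)=(z+\zeta)/(1+k\bar\zeta z)$. Then $d_t\sigma_\zeta d_t^{-1}$ is an automorphism of the unit disk sending $0$ to $t\zeta$. Let $a(\zeta)\in G_0$ and $A(\zeta)\in G$ be the osculating elements of $s_t\circ\sigma_\zeta$ and of $[u_t]\circ s_t\circ\sigma_\zeta$. By the definition of $F$,
\[F_t\big(a(\zeta)\cdot(0,h)\big)=A(\zeta)\cdot\iota(0,h)\]
for $(\zeta,h)$ near $(0,1)$. When $k=0$ and $s_t=\mathrm{id}$, the map $(\zeta,h)\mapsto a(\zeta)\cdot(0,h)$ is the identity. By the inverse function theorem, $j_t$ is a smooth function of $k$ and of finitely many Taylor coefficients of $u_t$ and $s_t$.

If these two maps are replaced by $u_0$ and $\mathrm{id}$, then $a=\sigma_\zeta$ and $A=\iota(\sigma_\zeta)$, so this function takes the value $j_0$ for every $k$. Expand it at that point and use \eqref{expa}. The values $t=y$ and $t=iy$ have the same $k$, so their linear terms cancel up to $O(y^3)$.
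\end{proof}

Fix a smooth embedding of $\cF$ in a Euclidean space, so that flags can be added and subtracted. Let $\nu_o$ be the visual probability measure on $\bC\bP^1$ seen from $o$.

\begin{lemma}\label{flags}
The quantity
\[R(p,y):=\int\Big(|\varphi_y+\varphi_{iy}-2\varphi_0|+|\varphi_y-\varphi_0|^2+|\varphi_{iy}-\varphi_0|^2\Big)\,d\nu_o\]
is $O(y^2)$ uniformly in $p$, and is $o(y^2)$ for every fixed $p$.
\end{lemma}
\begin{proof}
Let $|t|=y$. The flags transverse to $\varphi_0(0)$ form an affine space with origin $\varphi_0(\infty)$. On it, $D_z$ acts diagonally, with eigenvalues among $z^{-1},\dots,z^{1-n}$.

We first claim that, for a small fixed $\epsilon>0$,
\begin{align}\label{dom}
|\varphi_t(z)-\varphi_0(z)|\leq Cy^2(1+|z|)&&\text{if }|z|\leq\epsilon/y.
\end{align}
For $|z|\leq1$ this follows from \eqref{expa}. For $|z|\geq1$, write $\varphi_t(z)=D_z\varphi_{tz}(1)$ and $\varphi_0(z)=D_z\varphi_0(1)$. By \eqref{expa}, the flags $\varphi_{tz}(1)$ and $\varphi_0(1)$ lie in a fixed bounded subset of the affine space, at distance $O(|tz|^2)$. Since $D_z$ contracts by a factor at least $|z|$, the claim follows.

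For fixed $z$, \eqref{expa} gives $\varphi_y(z)+\varphi_{iy}(z)-2\varphi_0(z)=O(y^3)$. The function $1+|z|$ is $\nu_o$-integrable. By \eqref{dom} and dominated convergence, the first term of $R$ contributes $O(y^2)$ and $o(y^2)$, as required, on the disk $|z|\leq\epsilon/y$. By \eqref{dom} again, the other two terms contribute $O(y^4|\log y|)$ there.

Outside this disk, substitute $w=tz$. Since $\cF$ is compact, the remaining part of $R$ is at most a constant times the sum, over $t=y$ and $t=iy$, of
\[y^2\int_{|w|>\epsilon}\big|D_t^{-1}\varphi(w)-\varphi_0(w/t)\big|\,\frac{dA(w)}{|w|^4}.\]
This is $O(y^2)$. If $\varphi(w)$ is transverse to $\varphi_0(0)$, both flags in the integrand tend to $\varphi_0(\infty)$ as $t\to0$. It remains to see that this transversality holds for almost every $w$.

On each component of $\Omega$, the coordinates of a local lift of $f$ are linearly independent. So are the $l$ coordinates of its projection to $\bC^n/\varphi_0(0)^{n-l}$. Their Wronskian thus has isolated zeros. It is non-zero exactly where $\varphi(w)^l$ and $\varphi_0(0)^{n-l}$ are complementary. As $\Omega$ has full measure, dominated convergence finishes the proof.
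\end{proof}

\begin{proof}[Proof of Proposition \ref{flux}]
The density of $F^*\omega_Y-\kappa\,\vol$ at $e_r(p)$ is $W(j_y)$, for a smooth function $W$ on jets. By Lemma \ref{model}, $W(j_0)=0$. The rotation $d_i$ fixes $o$, so $W(j_y)=W(j_{iy})$. By Taylor's formula and Lemma \ref{jets},
\[2W(j_y)=W(j_y)+W(j_{iy})=O(y^3).\]
The volume element of the funnels is $O(e^{2r})$. Hence $\Vol_r(\rho,f)-\kappa\Vol(K_r)$ converges, and by \eqref{vr} so does \eqref{defvr}.

Let $N(t)$ be the value, on the horizontal unit bivector at $o$, of the form $\bar\eta$ built from $F_t$ and $\varphi_t$. With a consistent orientation, $N(y)$ is the density of $\bar\eta$ along $\partial K_r$ at $e_r(p)$. The rotation $d_i$ preserves this bivector and the measure on $G_0/\Lambda$. Hence
\begin{equation}\label{rot}
N(y)=N(iy).
\end{equation}

For $g\in G_0/\Lambda$, let $w_1,\dots,w_l$, $l\leq4$, be the vertices of $g\cT$ active at $o$. Note that $dp_v$ vanishes wherever $p_v$ does. So $N(t)$ is the average over $g$ of an expression
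\[N_g\big(j_t;\varphi_t(w_1),\dots,\varphi_t(w_l)\big).\]
Expand \eqref{trans}. The first argument of $B$ is the smooth measure $\mu_{F_t(o)}$. The second is a combination of Dirac masses, and terms with a repeated Dirac mass vanish. Thus $N_g$ is a combination of the functions of Lemma \ref{smooth}, with the jet as parameter, and with bounded coefficients depending only on $g$.

By Lemma \ref{pou}(2), the tuples $(\varphi_0(w_a))$ which occur in these functions stay in a compact subset of the region where Lemma \ref{smooth} applies. Taylor's formula therefore gives linear forms $L_g$, bounded uniformly in $g$, such that
\begin{multline*}
N_g\big(j;(\xi_a)\big)=N_g\big(j_0;(\varphi_0(w_a))\big)+L_g\big(j-j_0,(\xi_a-\varphi_0(w_a))\big)\\
+O\Big(|j-j_0|^2+\sum_a|\xi_a-\varphi_0(w_a)|^2\Big).
\end{multline*}
This holds for $j$ near $j_0$ and for \emph{all} flags $\xi_a$: when one of them is far from $\varphi_0(w_a)$, it follows from the boundedness of $B$.

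Add these expansions for $t=y$ and $t=iy$, and average over $g$. The constant terms average to $0$ by Lemma \ref{model}. The average of $\sum_a\delta_{w_a}$ is a rotation-invariant measure of mass at most $4$, so it is at most $4\nu_o$. Using \eqref{rot} and Lemma \ref{jets}, we get
\[|N(y)|\leq C\big(y^3+R(p,y)\big).\]
The area element of $\partial K_r$ is $O(y^{-2})$ times that of $\Sigma$. Lemma \ref{flags} and dominated convergence in $p$ show that the integral of $\bar\eta$ over $\partial K_r$ tends to $0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

The form $\bar\eta$ is bounded in the cusps. So we may apply Stokes' formula to \eqref{exact} on $K_r$, and obtain
\[\kappa\Vol(K_r)-\Vol_r(\rho,f)=\int_{K_r}(\kappa\,\vol-\Theta)+\int_{\partial K_r}\bar\eta.\]
Let $r\to\infty$. By \eqref{vr}, Proposition \ref{flux} and Lemma \ref{unfold}, we get formula \eqref{deficit}. The inequality follows from (B2). By (B1), equality holds for the geometric pair.

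Conversely, suppose that equality holds. Then $D=0$ almost everywhere. Choose $g$ such that $gV\subset\Omega$ and $B\circ\varphi=\kappa v_3$ on all the positively ordered tetrahedra of $g\cT$. Recall that $G_0$ is transitive on positively ordered regular ideal tetrahedra. By (B1) and (B2), each tetrahedron of $g\cT$ has an element $A\in G$ such that $\varphi=A\varphi_0$ on its vertices.

An element of $G$ fixing $\varphi_0(0)$ and $\varphi_0(\infty)$ is diagonal, and it is trivial if it also fixes $\varphi_0(1)$. So $A$ is determined by any three of the vertices. It is therefore the same for adjacent tetrahedra, hence for all of them. Since $gV$ is dense and $\varphi$ is continuous, $\varphi=A\varphi_0$ on $\Omega$. Equivariance gives $\rho=A\iota A^{-1}$ on $\Gamma$. \qed

\begin{remark}
Let $X$ be acylindrical and without cusps. Combined with the minimality of $g_{\mathrm{geod}}$ \cite{BBB}, Theorem \ref{main} shows that the critical value studied in \cite{Mor} is a minimax:
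\[\kappa\Volr(X,g_{\mathrm{geod}})=\min_{\Sigma}\ \max_{(\rho,f)}\ \Volr(\rho,f),\]
where $\Sigma$ runs over the Teichm\"uller space of the boundary.
\end{remark}

\begin{remark}
Opers for $\mathrm{Sp}_{2l}(\bC)$, $\mathrm{SO}_{2l+1}(\bC)$ and $G_2$ define $\PGL_n(\bC)$-opers through the standard representations, so Theorem \ref{main} covers them. We do not treat the remaining simple groups, for which our argument would need an analogue of (B2); see \cite[Section 8]{DM}.
\end{remark}

\section{Proof of Theorem \ref{degree}}

We take $n=2$, and denote by primes the objects attached to $X'$.

(1) Lift $\Phi$ to a map $\bH^3\cup\Omega\to\bH^3\cup\Omega'$. The lift is equivariant for a homomorphism $\rho:\Gamma\to\Gamma'\subset G_0$, and restricts to a locally univalent holomorphic map $f:\Omega\to\Omega'$. Since $f$ is a local isometry for the Poincar\'e metrics, $E_r=e_r'\circ f$. After a homotopy relative to $\Sigma$, we may assume that $\Phi$ is smooth, is a product on the funnels, and maps $K_r$ to $K'_r$ for large $r$. Then
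\begin{align*}
\Vol_r(\rho,f)=\int_{K_r}\Phi^*\vol=d\,\Vol(K_r'),&&c(r)=d\,c'(r).
\end{align*}
Thus $\Volr(\rho,f)=d\,\Volr(X')$, and Theorem \ref{main} gives the inequality.

If equality holds, $f$ is the restriction of a M\"obius transformation $A$, and $\rho$ is conjugation by $A$. The map induced by $A$ is a locally isometric covering which agrees with $\Phi$ on $\Sigma$. The straight-line homotopy between the two lifts, performed with geodesics in the interior, is equivariant and constant on $\Omega$. The converse is clear from \eqref{vr}.

(2) The inclusion $X\to X'$ defines $(\rho,f)$ in the same way. It is homotopic to a smooth map $\Phi$ which is a product on the funnels, is affine in horospherical coordinates on the unfilled cusps, and collapses a neighborhood of each filled cusp onto the core of the added solid torus. By Remark \ref{cusp}, we may compute $\Vol_r(\rho,f)$ as $\int_{K_r}\Phi^*\vol=\Vol(K_r')$. Hence $\Volr(\rho,f)=\Volr(X')$. The representation $\rho$ kills the filling slopes, so it is not geometric, and the inequality of Theorem \ref{main} is strict. \qed

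\begin{remark}
Suppose that $X$ has no cusps, that $\Sigma$ is connected of genus $h$, and that some homomorphism from $\pi_1(X)$ to the free group of rank $h$ is onto when restricted to $\pi_1(\Sigma)$. This restriction is induced by a handlebody bounding $\Sigma$ \cite{Ja}. As the handlebody is aspherical, the identity of $\Sigma$ extends to a degree-one map onto it. So $\Sigma$ bounds a Schottky manifold of strictly smaller renormalized volume than $X$, unless $X$ is that Schottky manifold.
\end{remark}

\section{Proof of Theorem \ref{stab}}

Let $f$ be locally univalent on an open set $U\subset\bC\bP^1$. Denote by $I(f,U)$ the integral of $D(g)=v_3-B(f(gz_0),\dots,f(gz_3))$ over those $g\in G_0$ for which all the $gz_i$ lie in $U$. This quantity is invariant under M\"obius transformations of the source and of the target.

We shall use the classical expansion of the cross-ratio. For distinct points $w_0,\dots,w_3\in\bC$,
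\begin{equation}\label{cr}
\frac{[f(tw_0),\dots,f(tw_3)]}{[w_0,\dots,w_3]}=1+\tfrac16(w_0-w_1)(w_2-w_3)\,Sf(0)\,t^2+O(t^3),
\end{equation}
where $[w_0,\dots,w_3]=\frac{(w_0-w_2)(w_1-w_3)}{(w_0-w_3)(w_1-w_2)}$. In particular, $I(f,U)=0$ implies $Sf=0$ on $U$.

\begin{lemma}\label{local}
Let $U$ be the unit disk. There are absolute constants $c_0,C_0>0$ such that $I(f,U)\leq c_0$ implies $|Sf(0)|^2\leq C_0\,I(f,U)$.
\end{lemma}
\begin{proof}
We first show that if $I(f_k,U)\to0$, then $Sf_k\to0$ uniformly on $|z|\leq1/2$. A sequence with locally bounded Schwarzians has a subsequence which, after composition with M\"obius maps, converges together with its Schwarzians to a locally univalent map. If the integrals $I$ tend to $0$, the limit is M\"obius by Fatou's lemma.

So it suffices to bound $\lambda_k=\max_{|z|\leq3/4}(3/4-|z|)^2|Sf_k(z)|$. Suppose that $\lambda_k\to\infty$, and let the maximum be attained at $a_k$. Consider the maps $z\mapsto f_k(a_k+|Sf_k(a_k)|^{-1/2}z)$. Their Schwarzians have modulus $1$ at $0$, and at most $4$ on $|z|\leq\sqrt{\lambda_k}/2$. This contradicts the previous paragraph.

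Fix a compact set $Q\subset G_0$ of positive measure such that $gz_i\in U$ for all $g\in Q$ and all $i$. Let $\chi_g(t)$ be the cross-ratio of the four points $f(t\,gz_i)$. If $c_0$ is small, then $f$ is $C^1$-close to a M\"obius map on $|z|\leq 1/3$, after a normalization of the target. So $\chi_g$ is holomorphic for $|t|\leq1/4$, and stays close to the cross-ratio $\chi_g(0)$ of the regular tetrahedron. The volume has a non-degenerate maximum at that cross-ratio, hence
\[|\chi_g(t)-\chi_g(0)|^2\leq C\,D(d_tg).\]
By \eqref{cr} and Cauchy's formula, $|Sf(0)|^2$ is at most a constant times the mean of $D(d_tg)$ over $|t|=1/4$. Now integrate over $g\in Q$, and use the left invariance of the Haar measure.
\end{proof}

Choose a maximal $\varepsilon/2$-separated set in $\Sigma$. Let $U_j\subset\Omega$ be lifts of the open balls of radius $\varepsilon$ around its points. These balls are embedded in $\Sigma$, and their overlap is bounded in terms of $\varepsilon$. By \eqref{deficit},
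\begin{align*}
I(f,U_j)\leq v_3\delta,&&\sum_jI(f,U_j)\leq C\delta.
\end{align*}
Let $p$ be within distance $\varepsilon/2$ of the center of $U_j$, and place $\infty$ in the limit set. By Koebe's one-quarter theorem, $U_j$ contains a round disk centered at $p$ whose radius is at least a constant, depending on $\varepsilon$, times the inverse of the Poincar\'e density at $p$. If $v_3\delta\leq c_0$, Lemma \ref{local} applied to this disk bounds the squared Poincar\'e norm of $Sf$ at $p$ by $C\,I(f,U_j)$. Taking the supremum gives the $L^\infty$ estimate. Integrating and summing over $j$ gives the $L^2$ estimate. \qed

\end{document}
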